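\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\Ha}{\mathcal H^2}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\title{Pointed tactoids as global minimizers of the free-boundary problem for small nematic droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a three-dimensional nematic droplet in an isotropic liquid, with both the shape and the director unknown. The energy is the sum of the one-constant elastic energy and the Rapini--Papoular surface energy with anchoring ratio $\omega$. For every $\omega>1$ and every sufficiently small volume, we determine the global minimizer, with no assumption on the symmetry, convexity or topology of competitors. It is unique up to rigid motions. It is a convex spindle of revolution, smooth except at two conical tips of half-angle exactly $\arcsin\omega^{-1/2}$. Its director has no defects, and near each tip it converges on a virtual defect at an explicit distance outside the droplet. Finally, we show that at no volume can a minimizer be a smooth topological ball with a continuous director.
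\end{abstract}

\section{Introduction}

A nematic liquid crystal is a fluid whose molecules share a local direction of alignment, the \textit{director}. When the nematic phase nucleates from an isotropic solution of rod-like particles, it often forms spindles with two pointed ends, called \textit{tactoids}. They have been measured in inorganic sols and in solutions of carbon nanotubes, among other systems \cite{Jamali,KBS}. A liquid surface with sharp points is unusual, and a basic task for any continuum model of nematic droplets is to explain it.

The classical model balances the elastic energy of the director against a surface tension that depends on the angle between the director and the normal. If the director is frozen to a constant, the Wulff construction gives a pointed spindle once the anchoring ratio $\omega$ exceeds $1$ \cite{Chandra,Virga}. With a deformable director, the shape has been studied numerically and within families of trial shapes and fields \cite{KBS,PV,PS03,PS04}. In \cite{WSH}, Wu, Shi, Han, Zhang, Majumdar and Zhang couple the Landau--de Gennes energy to a phase field, derive a sharp-interface limit under convergence assumptions, and compute radial, polar and tactoidal states in two dimensions. Related interface limits are treated in \cite{GWZ,LWang}. In \cite{LP}, Lin and Poon prove that minimizers exist among convex droplets, and existence in wider classes is proved in \cite{GP,LiWang}. These existence theorems do not identify the shape under tangential anchoring. In \cite{GL}, Geng and Lin obtain two cusps for a class of symmetric planar droplets with strong anchoring. They also remark that a general existence and regularity theory is unlikely to show that tactoids are minimizers.

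We prove that they are, in three dimensions and for finite anchoring. For every $\omega>1$, the minimizer of small volume among droplets of finite perimeter is a spindle with exactly two conical tips (Theorem~\ref{main}). To our knowledge, this is the first proof that a droplet with conical tips minimizes the three-dimensional energy when the director is free to deform. Closeness to the Wulff shape does not give this conclusion, since an arbitrarily small perturbation could round a tip, split it, or open it into a ridge. Moreover, the surface energy is not convex in the normal, so the direct method does not apply. Its convex envelope is neither elliptic nor crystalline, which are the cases covered in three dimensions by the small-mass theory of drops in a potential \cite{FM,FZ}.

Our method is to construct a pointed equilibrium and compare every competitor with it. The comparison uses an excess of the kind studied by Fusco and Julin \cite{FJ} and Neumayer \cite{Neu}, together with the quantitative Wulff inequality \cite{FMP}. The excess degenerates at the tips. The main new ingredients are Hardy and trace inequalities that compensate for this degeneracy and hold on arbitrary sets of finite perimeter.

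The paper is arranged as follows. Section~\ref{sec-model} sets up the model. Section~\ref{sec-dir} solves for the director on a fixed spindle, and Section~\ref{sec-eq} constructs the equilibrium. Section~\ref{sec-min} contains the main theorem and its proof. Section~\ref{sec-all} concerns arbitrary volumes, and Section~\ref{sec-concl} discusses what remains open.

\section{Sharp-interface droplet model}\label{sec-model}

Let $\Omega\subset\R^3$ be the droplet, $\nu$ its outer normal and $n$ the director. After dividing by the isotropic surface tension, the energy is
\begin{equation}\label{energy}
E_K[\Omega,n]=K\int_\Omega|\nabla n|^2+\int_{\pt\Omega}\gamma(n,\nu),
\qquad \gamma(n,p)=|p|+\omega\frac{(n\cdot p)^2}{|p|}.
\end{equation}
We fix $\omega>1$. Throughout, $C$, $c$ and the constants in $\lesssim$ and $\asymp$ depend only on $\omega$.

\paragraph{(a) Elastic energy}
The first term is the one-constant Oseen--Frank energy, and $K>0$ is a length. It is the form taken by the elastic energy of \cite{WSH} on uniaxial tensors $Q=s_+(n\otimes n-I/3)$.

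\paragraph{(b) Surface energy}
The density $1+\omega(n\cdot\nu)^2$ is that of Rapini and Papoular \cite{RP}, and it favours tangential anchoring. For unit vectors $n,\nu,\nu_*$ we have
$\nabla_p\gamma(n,\nu_*)=(1-\omega(n\cdot\nu_*)^2)\nu_*+2\omega(n\cdot\nu_*)n$, and therefore
\begin{equation}\label{breg}
B(n;\nu_*,\nu):=\gamma(n,\nu)-\nabla_p\gamma(n,\nu_*)\cdot\nu
=\tfrac12\bigl(1-\omega(n\cdot\nu_*)^2\bigr)|\nu-\nu_*|^2+\omega\bigl(n\cdot(\nu-\nu_*)\bigr)^2.
\end{equation}

\paragraph{(c) Spindles}
Let $(r,z)$ be cylindrical coordinates, with unit vectors $e_r,e_3$, and put $\psi_0=\arcsin\omega^{-1/2}$. For a bounded even function $\ell>0$ on $(-\psi_0,\psi_0)$, let $S[\ell]$ be the open convex body of revolution with meridian
\[
r_\ell(\psi)=\int_\psi^{\psi_0}\ell(\tau)\sin\tau\,d\tau,\qquad
z_\ell(\psi)=\int_0^\psi\ell(\tau)\cos\tau\,d\tau .
\]
Its normal is $\nu_*=\cos\psi\,e_r+\sin\psi\,e_3$, and its principal curvatures are $1/\ell$ and $\cos\psi/r_\ell$. It has two conical tips $p_\pm$ of half-angle $\psi_0$. We write $\rho(x)=\min\{1,|x-p_+|,|x-p_-|\}$.

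The choice $\ell_0=1+2\omega-3\omega\sin^2\psi\ge2\omega-2$ gives the Wulff shape $W=S[\ell_0]$, with
\[
r_0=\cos\psi\,(1-\omega\sin^2\psi),\qquad z_0=\sin\psi\,(1+2\omega-\omega\sin^2\psi).
\]
The point of $\pt W$ with normal $\nu_*$ is $\nabla_p\gamma(e_3,\nu_*)$. Write $h_S$ for the support function of a convex body $S$. By \eqref{breg}, $h_W\le\gamma(e_3,\cdot)$, with equality at the normals $\nu_*$.

\medskip
The admissible space is
\[
\mathscr A_V=\bigl\{(\Omega,n):\ \Omega\text{ bounded, of finite perimeter},\ |\Omega|=V,\
n\in H^1_{\rm loc}\cap L^\infty(\R^3;\R^3),\ |n|=1\text{ in }\Omega\bigr\}.
\]
Here $\pt\Omega$ means the reduced boundary, on which Sobolev functions take their Lebesgue values. The space contains every bounded Lipschitz open set of volume $V$ with every $H^1$ director on it. We identify pairs that agree on $\Omega$ up to null sets. The divergence theorem holds on $\Omega$ for fields in $W^{1,1}_{\rm loc}\cap L^\infty$ \cite[Thm.~3.84]{AFP}.

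Dilation by a factor $\kappa$ turns $E_K$ into $\kappa^{2}E_{K/\kappa}$. Besides $\omega$, the only parameter is thus
\[
\ve=V^{1/3}/K .
\]
On smooth parts of the droplet, the Euler--Lagrange equations are (see Appendix~\ref{app})
\begin{align}
\Delta n+|\nabla n|^2n&=0&&\text{in }\Omega,\label{el1}\\
K\pt_\nu n+\omega(n\cdot\nu)\bigl(\nu-(n\cdot\nu)n\bigr)&=0&&\text{on }\pt\Omega,\label{el2}\\
K|\nabla n|^2+\dv\bigl[\nabla_p\gamma(n,\nu)\bigr]&=\lambda&&\text{on }\pt\Omega.\label{el3}
\end{align}

\section{Director field on a fixed spindle}\label{sec-dir}

For a locally Lipschitz function $h$ on $(-\psi_0,\psi_0)$, set
$\|h\|_*=\operatorname{ess\,sup}\bigl(|h|+(\psi_0-|\psi|)|h'|\bigr)$. Define
\[
\mathscr K=\{\ell\text{ even}:\ \|\ell/\ell_0-1\|_*\le\tfrac12\}.
\]
In this section $S=S[\ell]$ with $\ell\in\mathscr K$, and $K=|S|^{1/3}/\ve$. On $\pt S$ we have $r\asymp\rho\asymp\psi_0-|\psi|$.

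We look for a director $m=\sin\vartheta\,e_r+\cos\vartheta\,e_3$. Let $\mathcal L=\Delta-r^{-2}$, so that $\Delta(ue_r)=(\mathcal Lu)e_r$. Let $\mathscr H$ be the space of axisymmetric $u$ with $\int_S(|\nabla u|^2+u^2/r^2)<\infty$. Equations \eqref{el1} and \eqref{el2} become
\begin{equation}\label{theta}
\mathcal L\vartheta=r^{-2}\bigl(\tfrac12\sin2\vartheta-\vartheta\bigr)\ \text{ in }S,\qquad
K\pt_\nu\vartheta=-\tfrac\omega2\sin2(\psi+\vartheta)\ \text{ on }\pt S.
\end{equation}

\begin{lemma}\label{director}
There is $\Lambda=\Lambda(\omega)$ such that, for small $\ve$, problem \eqref{theta} has exactly one weak solution $\vartheta\in\mathscr H$ with $|\vartheta|\le\bar\vartheta:=2\arctan(\Lambda\ve r)$. It has the following properties.
\begin{enumerate}[\rm(a)]
\item $\vartheta$ is odd in $z$, and $z\vartheta\le0$.
\item $|\nabla m|+\rho|\nabla^2m|\lesssim\ve$. Also, $m$ is bounded in $C^{2,1/2}$ on compact subsets of $\overline S\setminus\{p_\pm\}$, uniformly in $\ell$.
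\item $\vartheta/r\to\mp\sqrt\omega/K$ as $x\to p_\pm$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\bar\vartheta$ solves the interior equation. Since $\nu\cdot e_r\ge\cos\psi_0$, it satisfies $K\pt_\nu\bar\vartheta\ge\omega/2$ if $\Lambda$ is large and $\ve$ is small. On the right-hand sides of \eqref{theta}, replace $\vartheta$ by its truncation to $[-\bar\vartheta,\bar\vartheta]$. These sides become bounded, so the modified problem is solved by minimizing a coercive functional on $\mathscr H$. Subtract the equation for $\bar\vartheta$ and test with $u=(\vartheta-\bar\vartheta)_+$. This gives $\int(|\nabla u|^2+u^2/r^2)\le0$, so $\vartheta\le\bar\vartheta$. Likewise $\vartheta\ge-\bar\vartheta$, and $\vartheta$ solves \eqref{theta}.

On the set $\{|\vartheta|\le\bar\vartheta\}$, the second variation of $\vartheta\mapsto E_K[S,m]$ is at least
\[
K\int_S\bigl(|\nabla u|^2+u^2/r^2\bigr)-2\omega\int_{\pt S}u^2 .
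\]
By the trace theorem, this is positive definite for small $\ve$. Hence the solution is unique, and it is the only minimizer on that set.

(a) Oddness follows from uniqueness. Replacing $\vartheta$ by $-\operatorname{sign}(z)|\vartheta|$ does not increase the energy, because $\sin^2(\psi+\tau)-\sin^2(\psi-\tau)=\sin2\psi\sin2\tau$. So the two functions coincide.

(b) Rescale a ball $B_{c\rho(x)}(x)$ to unit size. On this ball $|\vartheta|\lesssim\ve\rho(x)$. If $x\in\pt S$, then $r\asymp\rho(x)$ on the ball, and the rescaled boundary is uniformly $C^{2,1}$. The rescaled problem \eqref{theta} is a semilinear Neumann problem with regular coefficients and data of size $\ve\rho(x)$. The $L^p$ and Schauder estimates \cite{GT} bound its solution by $C\ve\rho(x)$ in $C^{2,1/2}$. On interior balls, $|\Delta(\vartheta e_r)|\lesssim\ve^3r$ gives a $C^{1,1/2}$ bound of the same size. Schauder estimates for \eqref{el1} then give the $C^{2,1/2}$ bound.

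(c) Work in $S\cap\{z>0\}$, and put $\zeta=z_\ell(\psi_0)-z$ and $u=\vartheta+\sqrt\omega\,r/K$. Then $|\mathcal Lu|\lesssim\ve^3r$, and $|u|\lesssim\ve r$ on $\{z=0\}$. On $\pt S$,
\[
K\pt_\nu u=\sqrt\omega\cos\psi-\tfrac\omega2\sin2(\psi+\vartheta)=O(r),
\]
since this expression vanishes for $\psi=\psi_0$, $\vartheta=0$. Fix $0<\alpha<\min\{1,\omega-1\}$. By convexity $r\le\zeta\tan\psi_0$, and $\tan^2\psi_0=1/(\omega-1)$. Therefore
\[
\mathcal L(r\zeta^\alpha)=\alpha(\alpha-1)r\zeta^{\alpha-2}\le-cr,\qquad
\pt_\nu(r\zeta^\alpha)\ge\zeta^\alpha\cos\psi_0\,(1-\alpha\tan^2\psi_0)\ge cr .
\]
Testing with $(\pm u-C\ve r\zeta^\alpha)_+$, for $C$ large, yields $|u|\le C\ve r\zeta^\alpha$. The lower tip follows from (a).
\end{proof}

\section{Existence of a pointed equilibrium}\label{sec-eq}

\begin{proposition}\label{equil}
For every small $\ve$ there is $\ell\in\mathscr K$ with $\|\ell/\ell_0-1\|_*\lesssim\ve$ such that $S=S[\ell]$ and the director $m$ of Lemma~\ref{director} solve \eqref{el1}--\eqref{el3} with $\lambda=2$. Both $\pt S$ and $m$ are $C^\infty$ away from $p_\pm$.
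\end{proposition}

\begin{proof}
Given $\ell\in\mathscr K$, take $m$ from Lemma~\ref{director} and define an even function $q(\psi)$ on $\pt S[\ell]$ by
\[
K|\nabla m|^2+\dv\bigl[\nabla_p\gamma(m,\nu_*)\bigr]=\frac{\ell_0}{\ell}+\frac{r_0}{r_\ell}+q .
\]
Formula \eqref{curv}, the bound $|\vartheta|\lesssim\ve r$ and Lemma~\ref{director}(b) give $\|q\|_*\lesssim\ve$. Put $\mu=2-q$. We now solve
\begin{equation}\label{ode}
\ell_0/\tilde\ell+r_0/r_{\tilde\ell}=\mu
\end{equation}
for a new function $\tilde\ell$.

On $[0,\psi_0)$ use the variable $\tau=\log r_0\in(-\infty,0]$, and consider
\[
\frac{dP}{d\tau}=\frac{P(\mu-2P)}{\mu-P}.
\]
Choose $\delta\asymp\ve$ with $|\mu-2|\le\delta$. The interval $[1-\delta,1+\delta]$ is forward invariant, and on it the $P$-derivative of the right-hand side is at most $-1$. Hence exactly one solution stays in this interval for all $\tau\le0$. It depends continuously on $\mu$ under bounded, locally uniform convergence.

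Set $\tilde\ell=\ell_0/(\mu-P)$, extended evenly. The equation for $P$ says that $d(r_0/P)/dr_0=1/(\mu-P)$. Since $r_0'=-\ell_0\sin\psi$ and $r_0/P$ vanishes at $\psi_0$, we obtain $r_0/P=r_{\tilde\ell}$. This proves \eqref{ode}. As $|dP/d\tau|\lesssim\ve$, we also have $\|\tilde\ell/\ell_0-1\|_*\lesssim\ve$.

Thus $\ell\mapsto\tilde\ell$ maps $\mathscr K$ into itself. The set $\mathscr K$ is convex, and compact for locally uniform convergence. If $\ell_j\to\ell$ in $\mathscr K$, the boundaries converge in $C^2$ away from the tips. By the bounds and the uniqueness in Lemma~\ref{director}, the directors converge there in $C^1$. So $q_j\to q$ locally uniformly, and the map is continuous. The Schauder--Tychonoff theorem gives a fixed point, which solves \eqref{el3}.

Finally, \eqref{el3} and \eqref{curv} express $1/\ell$ smoothly in terms of $\psi,r,m,\nabla m$, because $\ell_0(\psi+\vartheta)>0$. Alternating this with Schauder estimates for \eqref{theta} gives smoothness away from the tips.
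\end{proof}

\section{Global minimality}\label{sec-min}

We can now state the main result.

\begin{theorem}\label{main}
For every $\omega>1$ there is $\ve_0>0$ such that, whenever $V^{1/3}\le\ve_0K$, the energy $E_K$ has a minimizer in $\mathscr A_V$, unique up to rigid motions. In suitable coordinates it has the following properties.
\begin{enumerate}[\rm(i)]
\item The droplet is a convex body of revolution about the $z$-axis, symmetric under $z\mapsto-z$. Its aspect ratio is $2\sqrt\omega+O(V^{1/3}/K)$.
\item Its boundary is $C^\infty$, with positive principal curvatures, except at two points $p_\pm$. At each of them it has a conical tip of half-angle exactly $\arcsin\omega^{-1/2}$.
\item The director is Lipschitz on the closed droplet and $C^\infty$ away from $p_\pm$. It equals $\sin\vartheta\,e_r+\cos\vartheta\,e_3$, where $z\vartheta\le0$ and $\vartheta/r\to\mp\sqrt\omega/K$ at $p_\pm$.
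\end{enumerate}
\end{theorem}

\begin{remark}
By (iii), the director near a tip agrees to first order with a radial line field centred on the axis, at distance $K/\sqrt\omega$ beyond the tip. This is a local form of the virtual point defects postulated in \cite{PS04}. Neither this distance nor the tip angle depends on the volume.
\end{remark}

\subsection{Proof by calibration}

Let $(S,m)$ be given by Proposition~\ref{equil}, with $K=|S|^{1/3}/\ve$. By scaling, we may take $V=|S|$. We use the theorem of Figalli, Maggi and Pratelli \cite[Thm.~1.1]{FMP}: if $S\subset\R^3$ is a convex body and $\Omega$ has finite perimeter with $|\Omega|=|S|$, then
\begin{equation}\label{fmp}
\int_{\pt\Omega}h_S(\nu)\ge3|S|+c_0|S|^{-1}\min_{x\in\R^3}|\Omega\sd(x+S)|^2,
\end{equation}
with a universal $c_0>0$.

We first extend $m$ to $\R^3$. In $S$, the field $m'=(m_1,m_2)$ satisfies $|m'|+\rho|\nabla m'|+\rho^2|\nabla^2m'|\lesssim\ve\rho$. Split $m'$ by a dyadic partition of unity around the tips. Rescale each piece to unit size, apply Stein's extension operator \cite[Ch.~VI]{Stein}, and cut off. Averaging the sum over rotations about the axis gives a compactly supported extension with the same bounds, which vanishes on the axis. With $m_3=(1-|m'|^2)^{1/2}$, we obtain a unit field on $\R^3$ such that
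\begin{equation}\label{ext}
|m-e_3|\lesssim\ve\min\{r,1\},\qquad|\nabla m|\lesssim\ve,\qquad|\nabla^2m|\lesssim\ve/\rho .
\end{equation}

Let $t(x)$ be the gauge of $S$, so that $S=\{t<1\}$. Put $\bar x=x/t\in\pt S$ and $\pt_t=\bar x\cdot\nabla$. Let $\bar r$ be the distance from $\bar x$ to the axis, and let $\nu_*(x)$ be the normal of $S$ at $\bar x$. Define
\[
d=\min\{|t-1|,1\},\qquad\varphi=\bigl(1-4(t-1)^2\bigr)_+,\qquad\Gamma=\{\tfrac12<t<\tfrac32\}.
\]
Then $\rho\asymp\bar r+d$. Treating the cases $d\le\bar r$ and $d>\bar r$ separately, we get from \eqref{ext}
\begin{equation}\label{osc}
|m(x)-m(\bar x)|\lesssim\ve d,\qquad|\nabla m(x)-\nabla m(\bar x)|\lesssim\ve d/\rho .
\end{equation}

Our calibration is $\xi=\varphi\,\nabla_p\gamma(m,\nu_*)$. It lies in $W^{1,1}\cap L^\infty$, since $|\nabla\nu_*|\lesssim1/\bar r$ on $\Gamma$. For a bounded set $\Omega$ of finite perimeter, define on $\pt\Omega$
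\[
b=\gamma(m,\nu)-\xi\cdot\nu=\varphi B(m;\nu_*,\nu)+(1-\varphi)\gamma(m,\nu),
\qquad y=|\nu-\nu_*|+d/\rho\lesssim1 .
\]
We measure the distance from $\Omega$ to $S$ by
\[
X=\int_{\pt\Omega}b,\qquad D=\int_{\Omega\sd S}d,\qquad
D_*=\int_{\Omega\sd S}\frac{\varphi d}{\bar r},\qquad a=|\Omega\sd S| .
\]
Put $s=\ve^{1/4}$, and call a pair $(\Omega,n)$ \textit{aligned} if $|n-e|\le3s$ in $\Omega$ for some unit vector $e$. The theorem rests on four claims, each valid for small $\ve$.

\begin{itemize}
\item Claim (I): If $(\Omega,n)\in\mathscr A_{|S|}$ is not aligned and $E_K[\Omega,n]\le E_K[S,m]$, then some aligned pair in $\mathscr A_{|S|}$ has strictly smaller energy than $(\Omega,n)$.
\item Claim (II): For every $\Omega$ with $|\Omega|=|S|$ and every $M\ge1$,
\begin{gather}
D_*+\int_{\pt\Omega}\rho y^2\lesssim X+D,\label{IIa}\\
D\lesssim(M^{-1}+a^{1/3})(X+D)+M^3a^2.\label{IIb}
\end{gather}
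\item Claim (III): There is $a_0=a_0(\omega)>0$ such that, if $|\Omega|=|S|$, $a\le a_0$, and no translation of $\Omega$ decreases $a$, then
\[
E_K[\Omega,m]-E_K[S,m]\gtrsim X+D .
\]
\item Claim (IV): For every $\Omega$ with $|\Omega|=|S|$ and every $u\in H^1_{\rm loc}(\R^3)$ with $|u|\le1$,
\begin{gather}
\min_{\bar u\in\R}\int_\Omega(u-\bar u)^2\lesssim\int_\Omega|\nabla u|^2+X+D,\label{IVa}\\
\int_{\pt\Omega}\bigl(|u|y+u^2\bigr)+\int_{\Omega\setminus S}\frac{|u|}{\rho}
\lesssim\int_\Omega\bigl(|\nabla u|^2+u^2\bigr)+X+D.\label{IVb}
\end{gather}
\end{itemize}
Claims (II) and (III) control the shape when the director is frozen to $m$. Claims (I) and (IV) allow us to release the director.

\subsection{Detailed proof}

We begin with the basic properties of the excess $b$.

\begin{lemma}\label{excess}
On $\pt\Omega$ we have
\begin{equation}\label{blow}
b\gtrsim d^2+\bar r|\nu-\nu_*|^2,\qquad h_S(\nu)-\varphi\,\bar x\cdot\nu\le(1+C\ve)b .
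\end{equation}
For every bounded $u\ge0$ that belongs to $W^{1,1}(\Gamma)$,
\begin{equation}\label{trace}
\int_{\pt\Omega}u\lesssim\int_{\Omega}\bigl(u+\varphi|\pt_tu|\bigr)+X\sup u .
\end{equation}
If $u=0$ on $\pt S$, the volume integral may be taken over $\Omega\sd S$ instead.
\end{lemma}

\begin{proof}
Since $1-\omega\sin^2\psi\asymp\bar r$, identity \eqref{breg} gives $B(e_3;\nu_*,\nu)\gtrsim\bar r|\nu-\nu_*|^2$. On $\Gamma$ we have $|m-e_3|\lesssim\ve\bar r$, so the same identity gives
\[
B(m;\nu_*,\nu)\ge(1-C\ve)B(e_3;\nu_*,\nu).
\]
Together with $1-\varphi\ge d^2$, this proves the first inequality in \eqref{blow}.

For fixed $\nu$ and $\nu_*$, the quantities $h_S(\nu)$ and $h_S(\nu)-\bar x\cdot\nu$ are linear in the function $\ell$ that generates $S$. They are nonnegative for every $\ell>0$, so they are monotone in $\ell$. As $\ell\le(1+C\ve)\ell_0$ and $h_W\le\gamma(e_3,\cdot)$, we obtain
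\[
h_S(\nu)\le(1+C\ve)\gamma(e_3,\nu),\qquad
h_S(\nu)-\bar x\cdot\nu\le(1+C\ve)B(e_3;\nu_*,\nu).
\]
Adding these with weights $1-\varphi$ and $\varphi$ proves the second inequality in \eqref{blow}.

In particular, $c\le\varphi\,\bar x\cdot\nu+2b$. Multiply by $u$, integrate over $\pt\Omega$, and apply the divergence theorem to $u\varphi\bar x$. This gives \eqref{trace}. If $u=0$ on $\pt S$, we may subtract $\int_S\dv(u\varphi\bar x)=0$.
\end{proof}

The next proof cuts the droplet along level sets of the director. This device goes back to De Giorgi, and is used for a related free-boundary problem in \cite{CK}. We use the coarea formula and the standard description of the boundary of an intersection \cite[Thm.~16.3]{Maggi}.

\begin{proof}[Proof of Claim (I)]
We have $|S|=|W|+O(\ve)$ and $E_K[S,m]=3|W|+O(\ve)$. Hence $\int_\Omega|\nabla n|\lesssim\ve^{1/2}=s^2$.

\textbf{Step 1. Most of the droplet is aligned.}
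Divide the target space $\R^3$ into cubes of side $s$, and let $\Omega_i\subset\Omega$ be their preimages under $n$. Averaging over shifts of the grid, we may assume that the new interfaces have total area at most $Cs^{-1}\int_\Omega|\nabla n|\lesssim s$. On $\Omega_i$, the director is within $2s$ of a unit vector $e_i$. The Wulff inequality for a rotated copy of $W$ gives
\[
3|W|^{1/3}\sum_i|\Omega_i|^{2/3}\le\sum_i\int_{\pt\Omega_i}\gamma(e_i,\nu)\le3|W|+Cs .
\]
The left-hand side is at least $3|W|^{1/3}|\Omega|(\max_i|\Omega_i|)^{-1/3}$. Thus one piece has volume at least $|\Omega|-Cs$. Let $e$ be its unit vector.

\textbf{Step 2. Removal of the rest.}
For $2s<\sigma<3s$, let $A_\sigma=\Omega\cap\{|n-e|>\sigma\}$, and put
\[
v(\sigma)=|A_\sigma|\lesssim s,\qquad k(\sigma)=K\int_{A_\sigma}|\nabla n|^2,\qquad Y=v^{2/3}+k\lesssim1 .
\]
Since the pair is not aligned, $v(\sigma)\ge v(3s)>0$. Let $j(\sigma)$ be the area of the interface between $A_\sigma$ and $\Omega\setminus A_\sigma$. The coarea formula and the Cauchy--Schwarz inequality give $Kj^2\le|v'||k'|$ for a.e.\ $\sigma$.

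Remove $A_\sigma$, and dilate the remainder back to volume $|S|$. The result is aligned. The dilation multiplies the energy by at most $1+Cv$, so the total change in energy is at most
\[
-k-\Ha(\pt A_\sigma)+(2+\omega)j+Cv\le-cY+(2+\omega)j .
\]
Here we used the isoperimetric inequality and the smallness of $v$. Suppose that the energy decreases for no $\sigma$. Then $j\gtrsim Y$ a.e., and
\[
-Y'=\tfrac23v^{-1/3}|v'|+|k'|\gtrsim K^{1/2}v^{-1/6}j\gtrsim K^{1/2}Y^{3/4}.
\]
As $Y$ is positive and nonincreasing, this gives $Y(2s)^{1/4}\gtrsim K^{1/2}s\asymp\ve^{-1/4}$. For small $\ve$, this contradicts $Y\lesssim1$.
\end{proof}

\begin{proof}[Proof of Claim (II)]
Parametrize $\bar x$ by its direction in $\mathbb S^2$, and define on $\mathbb S^2$
\[
h=\int_{1/2}^{3/2}(t-1)\,\varphi\,(1_\Omega-1_S)(t\bar x)\,dt\ge0 .
\]
Then $\int h\lesssim D$ and $\int h/\bar r\asymp D_*$. The polar coordinates are bi-Lipschitz on $\Gamma$, and their angular derivatives are orthogonal to $\nu_*$. Hence $h\in BV(\mathbb S^2)$, with total variation at most $CJ$, where
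\[
J=\int_{\pt\Omega}d\,|\nu-\nu_*| .
\]
The two-dimensional Sobolev and Hardy inequalities for $BV$ functions give
\begin{equation}\label{hL2}
\|h\|_{L^2(\mathbb S^2)}+D_*\lesssim J+D .
\end{equation}

For $T\ge1$, let $u=\min\{d^2/(T\bar r),d\}$. This function is Lipschitz on $\Gamma$, vanishes on $\pt S$, and satisfies $|\pt_tu|\le2d/(T\bar r)$. Lemma~\ref{excess} gives
\[
\int_{\pt\Omega}u\lesssim X+D+D_*/T .
\]
Moreover $d|\nu-\nu_*|\le T\bar r|\nu-\nu_*|^2+2u$, so $J\lesssim TX+D+D_*/T$. Fix $T$ large and use \eqref{hL2}, noting that $D_*$ is finite. We obtain
\[
\|h\|_{L^2}+D_*+\int_{\pt\Omega}u\lesssim X+D .
\]
Now $u\asymp d^2/\rho$, and $\rho y^2\lesssim\bar r|\nu-\nu_*|^2+d^2/\rho$. This proves \eqref{IIa}.

For \eqref{IIb}, we may assume $X+D>0$. Put $\delta=M(X+D)^{1/2}$, and split $\Omega\sd S$ into three parts.

The part where $d\le\delta$ contributes to $D$ at most $\delta a\le M^{-1}(X+D)+M^3a^2$.

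Next, let $U\subset\mathbb S^2$ be the set of rays that meet $(\Omega\sd S)\cap\{\delta<d\le\frac14\}$ in positive length. Almost every such ray has one of two properties. Either it crosses $\pt\Omega$ at a point with $d>\delta$ and $t>\frac12$, or its segment $\{\frac12<t<\frac34\}$ lies outside $\Omega$. By \eqref{blow}, $|U|\lesssim X/\delta^2+a\le M^{-2}+a$. So this part contributes at most
\[
C\int_Uh\lesssim(M^{-1}+a^{1/2})(X+D).
\]

Finally, the function $\min\{1,(8d-1)_+\}1_{\Omega\sd S}$ has total variation at most $C(X+D)$, by \eqref{blow}. By the Sobolev and H\"older inequalities, its integral is at most $Ca^{1/3}(X+D)$. This bounds the part where $d>\frac14$.
\end{proof}

\begin{proof}[Proof of Claim (III)]
Set
\[
F=K|\nabla m|^2+\dv\xi-2,\qquad F_0=\dv(\varphi\bar x)-2=\varphi'+2\varphi/t-2,
\]
where $\varphi'=d\varphi/dt$. Then $|F_0|\lesssim d$. We first show that
\begin{equation}\label{FF}
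|F-F_0|\lesssim\ve d+\ve\varphi d/\bar r .
\end{equation}
Outside $\Gamma$ this follows from \eqref{ext}. On $\Gamma$, the field $\nu_*$ is $0$-homogeneous, so
\[
\dv\bigl[\nabla_p\gamma(m,\nu_*)\bigr]=t^{-1}H(m(x),\bar x)+\mathsf M(m,\nu_*):\nabla m .
\]
Here $H(n,\bar x)=\operatorname{tr}\bigl(\nabla_p^2\gamma(n,\nu_*)\nabla\nu_*(\bar x)\bigr)$, and $\mathsf M$ is smooth. The function $H$ is $(C/\bar r)$-Lipschitz in $n$, and $H(m(\bar x),\bar x)=2+O(\ve)$ by \eqref{el3}. We compare the values at $x$ and $\bar x$, using \eqref{osc} and \eqref{el3}, and find
\[
K|\nabla m|^2+\dv\bigl[\nabla_p\gamma(m,\nu_*)\bigr]=2/t+O(\ve d/\bar r).
\]
Furthermore,
\[
\nabla t\cdot\nabla_p\gamma(m,\nu_*)=\gamma(m,\nu_*)/h_S(\nu_*)=1+O(\ve).
\]
Since $|\varphi'|\lesssim d$ and $(1-\varphi)K|\nabla m|^2\lesssim\ve d$, estimate \eqref{FF} follows.

The excess of $S$ itself is zero, and $|\Omega|=|S|$. The divergence theorem therefore gives
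\begin{align*}
G:=E_K[\Omega,m]-E_K[S,m]&=X+\int(1_\Omega-1_S)F,\\
\int_{\pt\Omega}h_S(\nu)-3|S|&=\int_{\pt\Omega}\bigl(h_S(\nu)-\varphi\,\bar x\cdot\nu\bigr)+\int(1_\Omega-1_S)F_0 .
\end{align*}
By \eqref{FF} and \eqref{IIa}, $\int_{\Omega\sd S}|F-F_0|\lesssim\ve(X+D)$. Comparing the two identities and using \eqref{blow} and \eqref{fmp}, we get
\[
G\ge ca^2-C\ve(X+D).
\]
The first identity alone gives $G\ge(1-C\ve)(X+D)-CD$. Apply \eqref{IIb} with $M$ large and $a_0$ small to obtain
\[
G\ge\tfrac12(X+D)-Ca^2 .
\]
A fixed convex combination of these two lower bounds eliminates $a^2$, and proves the claim for small $\ve$.
\end{proof}

\begin{proof}[Proof of Claim (IV)]
\textbf{Step 1. Poincar\'e inequality.}
Let $\bar u$ be a median of $u1_\Omega$ on $\frac12S$. Apply the $BV$ Poincar\'e inequality on $\frac12S$ to the functions $(u1_\Omega-\bar u)_\pm^2$, each of which vanishes on at least half of that set. Since $b\ge1$ there,
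\[
\int_{\Omega\cap\frac12S}(u-\bar u)^2\lesssim\int_\Omega|u-\bar u||\nabla u|+X .
\]
Let $\chi(t)$ be the piecewise linear function supported in $[\frac14,\frac32]$ with its peak $\chi(\frac12)=1$. The field $Z=-\chi(u-\bar u)^2x/t^3$ satisfies
\[
\dv Z=-t^{-2}\bigl(\chi'(u-\bar u)^2+\chi\,\pt_t(u-\bar u)^2\bigr),
\]
and $\chi'=-1$ on $\Gamma$. Also $Z\cdot\nu\lesssim b$, because $\bar x\cdot\nu<0$ implies $b\gtrsim1$ by \eqref{blow}. The divergence theorem thus extends the previous bound to $\Omega\cap\Gamma$. The rest of $\Omega$ has volume at most $2D$. Young's inequality gives \eqref{IVa}.

\textbf{Step 2. Hardy inequality at the tips.}
We may assume $u\ge0$. Let $N$ be the right-hand side of \eqref{IVb}. By \eqref{trace}, $\int_{\pt\Omega}u^2\lesssim N$. Introduce the bounded functions
\[
f=\min\{u^2/\rho,\,u\},\qquad g=\min\{u^2/\rho^2,\,1\}.
\]
They satisfy $f\le g$ and $|\nabla f|\lesssim g+|\nabla u|^2$. Use \eqref{trace} for $f$, and then the inequality $\int|\Phi|/|x-p_\pm|\le\frac12|D\Phi|(\R^3)$ for $\Phi=f1_\Omega$. We obtain
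\begin{equation}\label{fg}
\int_{\pt\Omega}f+\int_\Omega\frac f\rho\lesssim N+\int_\Omega g .
\end{equation}

Let $p$ be a tip, and let $\eta$ be a cut-off equal to $1$ near $p$, supported in a small fixed ball on which $\rho=|x-p|$. In this ball,
\[
\dv\bigl(g\,(x-p)\bigr)\ge g-2\sqrt g\,|\nabla u|\ge\tfrac12g-2|\nabla u|^2 .
\]
The meridian of $S$ has bounded curvature, so $|(\bar x-p)\cdot\nu_*|\lesssim\bar r^2$. Hence $|(x-p)\cdot\nu|\lesssim\rho y+\rho^2$ on $\pt\Omega$. Since $\rho g\le\min\{f,\rho\}$ and $\rho^2g\le u^2$, we have, for every $\delta\in(0,1)$,
\[
g\,|(x-p)\cdot\nu|\lesssim\delta f+\delta^{-1}\rho y^2+u^2 .
\]
Apply the divergence theorem to $\eta g\,(x-p)$ at both tips. Away from the tips $g\lesssim u^2$. Together with \eqref{IIa}, this gives
\[
\int_\Omega g\lesssim\delta\int_{\pt\Omega}f+\delta^{-1}N .
\]
For small $\delta$, we conclude that the left-hand side of \eqref{fg} is at most $CN$.

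\textbf{Step 3. Conclusion.}
By distinguishing $u\le\rho$ from $u>\rho$, we see that
\begin{equation}\label{young}
u\theta\lesssim f+\rho\theta^2\qquad\text{whenever }0\le\theta\lesssim1 .
\end{equation}
Taking $\theta=y$ and using \eqref{IIa} gives $\int_{\pt\Omega}uy\lesssim N$.

For the volume term, take $Z=\varphi u(d/\rho)\bar x$ outside $S$ and $Z=0$ in $S$. Then $|Z|\lesssim uy$ on $\pt\Omega$. Outside $S$, using \eqref{young} with $\theta=d/\rho$,
\[
\dv Z\ge\frac{\varphi u}\rho-C\Bigl(\frac d\rho|\nabla u|+\frac{ud}{\rho^2}\Bigr)
\ge\frac{\varphi u}\rho-C\Bigl(|\nabla u|^2+\frac f\rho+\frac d\rho\Bigr).
\]
We have $d/\rho\lesssim\varphi d/\bar r+d$ and $(1-\varphi)u/\rho\lesssim d/\rho$. The divergence theorem and \eqref{IIa} now give $\int_{\Omega\setminus S}u/\rho\lesssim N$.
\end{proof}

It remains to combine the claims.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $(\Omega,n)\in\mathscr A_{|S|}$ satisfy $E_K[\Omega,n]\le E_K[S,m]$. We show that it is a rigid copy of $(S,m)$.

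Assume first that the pair is aligned. Rotate it so that $\int_\Omega n$ is a positive multiple of $e_3$. Then translate it so that $a$ is minimal. The difference $w=n-m$ satisfies $|w|\le C_1s$ in $\Omega$. Also
\[
\int_{\pt\Omega}h_S(\nu)\le(1+Cs)E_K[\Omega,n]\le3|S|+Cs .
\]
By \eqref{fmp}, $a^2\lesssim s$. So Claim (III) applies for small $\ve$.

For $i=1,2$ we have $\int_\Omega n_i=\int_Sm_i=0$, and hence $|\int_\Omega w_i|\lesssim\ve a$. Moreover $a^2\lesssim D$, because $|\{d<\delta\}|\lesssim\delta$ for small $\delta$. Since $n$ and $m$ are close to $e_3$, we also have $|w_3|\lesssim|w_1|+|w_2|$. Applying \eqref{IVa} to $w_i/(C_1s)$, truncated to $[-1,1]$ outside $\Omega$, we get
\begin{equation}\label{wL2}
\int_\Omega|w|^2\lesssim\int_\Omega|\nabla w|^2+s^2(X+D).
\end{equation}
Then \eqref{IVb}, applied to $\min\{|w|/(C_1s),1\}$, gives
\begin{equation}\label{err}
\mathcal R:=\int_{\pt\Omega}\bigl(|w|y+|w|^2\bigr)+\int_{\Omega\setminus S}\frac{|w|}\rho+\int_\Omega|w|^2
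\lesssim\frac1s\int_\Omega|\nabla w|^2+s(X+D).
\end{equation}

We expand the energy and integrate by parts:
\begin{align*}
E_K[\Omega,n]-E_K[\Omega,m]={}&K\int_\Omega|\nabla w|^2-2K\int_\Omega\Delta m\cdot w\\
&+\int_{\pt\Omega}\Bigl(2L\cdot w+2\omega(m\cdot\nu)^2\,m\cdot w+\omega(w\cdot\nu)^2\Bigr),
\end{align*}
where
\[
L(x,\nu)=K(\nabla m)\nu+\omega(m\cdot\nu)\bigl(\nu-(m\cdot\nu)m\bigr).
\]
By \eqref{el2}, $L(\bar x,\nu_*)=0$, so \eqref{osc} gives $|L|\lesssim y$. Next, $m\cdot w=-\frac12|w|^2$. In $\Omega\cap S$, equation \eqref{el1} therefore gives $K|\Delta m\cdot w|\lesssim|w|^2$. Outside $S$, \eqref{ext} gives $K|\Delta m\cdot w|\lesssim|w|/\rho$. All terms after the first are thus bounded by $C\mathcal R$. Since $K\asymp s^{-4}$, Claim (III) and \eqref{err} yield, for small $\ve$,
\[
0\ge E_K[\Omega,n]-E_K[S,m]\ge c(X+D)+\frac K2\int_\Omega|\nabla w|^2 .
\]
Hence $X=D=0$, so $\Omega=S$, and $w=0$ by \eqref{wL2}.

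In particular, no aligned pair has energy below $E_K[S,m]$. If $(\Omega,n)$ were not aligned, Claim (I) would produce such a pair. So $(S,m)$ is the unique minimizer up to rigid motions. Properties (i)--(iii) follow from Lemma~\ref{director} and Proposition~\ref{equil} by scaling.
\end{proof}

\section{Droplets of arbitrary volume}\label{sec-all}

The following elementary observation is a form of the Weierstrass necessary condition. It shows that the loss of smoothness is not confined to small droplets.

\begin{proposition}
Let $\omega>1$, and let $K,V>0$ be arbitrary. Suppose that $(\Omega,n)$ minimizes $E_K$ in $\mathscr A_V$, that $\Omega$ is open with $C^1$ boundary, and that $n$ is continuous on $\overline\Omega$. Then every component of $\pt\Omega$ is a torus.
\end{proposition}

\begin{proof}
On a component that is not a torus, the tangential part of $n$ has a zero, by the Poincar\'e--Hopf theorem. At that point $n=\pm\nu$. Write $\Omega$ near it as $\{x_3<u(x')\}$, with $u(0)=0$ and $\nabla u(0)=0$. Replace $u$ by $u-\sqrt{\omega-1}\,(\delta-|x'|)_+$.

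This removes material, so the elastic energy does not increase. On the dent, the surface energy per unit projected area changes from $1+\omega+o(1)$ to $2\sqrt\omega+o(1)$. Restoring the volume by a dilation costs $O(\delta^3)$. The total change is at most $-\pi(\sqrt\omega-1)^2\delta^2+o(\delta^2)$, which is negative for small $\delta$.
\end{proof}

\section{Conclusion and discussions}\label{sec-concl}

For every anchoring ratio $\omega>1$, small nematic droplets minimize the energy by forming a tactoid with two conical tips (Theorem~\ref{main}). Elasticity bends the director and changes the profile of the Wulff spindle. It does not round the tips or change their angle. The tips come from the non-convexity of the surface energy. This mechanism is absent from the sharp-interface energy of \cite{WSH}. On uniaxial tensors, its surface density is proportional to $(1+\kappa(n\cdot\nu)^2)^{1/2}$ for some $\kappa>0$, and the corresponding Wulff shape is a spheroid. This is worth bearing in mind when a phase-field model is used to compute the ends of a tactoid.

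Our result has limits. The threshold $\ve_0$ is not explicit, and we have treated the one-constant director energy only. For larger volumes we have only the obstruction of Section~\ref{sec-all}. We do not know whether the minimizer remains a pointed spindle through the crossover to a bipolar director described in \cite{Jamali,PS04}. Unequal elastic constants and the full tensor order parameter are also natural next cases.

\appendix
\section{Calculation of the Euler--Lagrange equations}\label{app}

Varying $n$ by a field $w\perp n$ gives
\[
2K\int_\Omega\nabla n:\nabla w+2\omega\int_{\pt\Omega}(n\cdot\nu)(w\cdot\nu)=0,
\]
which is the weak form of \eqref{el1} and \eqref{el2}. Moving the boundary, with a smooth extension of $n$ held fixed, gives \eqref{el3}. The constant $\lambda$ is the multiplier of the volume constraint. Since $\nabla_p^2\gamma(n,\nu)\nu=0$, the divergence in \eqref{el3} does not depend on how $\nu$ is extended off the boundary.

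For $m=\sin\vartheta\,e_r+\cos\vartheta\,e_3$ on $S[\ell]$, we have
\[
|\nabla m|^2=|\nabla\vartheta|^2+r^{-2}\sin^2\vartheta,\qquad m\cdot\nu_*=\sin(\psi+\vartheta).
\]
These give \eqref{theta}. The matrix $\nabla_p^2\gamma(m,\nu_*)$ has eigenvalue $\ell_0(\psi+\vartheta)$ along the meridian and $1-\omega\sin^2(\psi+\vartheta)$ along the parallel. Therefore
\begin{equation}\label{curv}
\dv\bigl[\nabla_p\gamma(m,\nu_*)\bigr]
=\frac{\ell_0(\psi+\vartheta)}{\ell}
+\frac{\bigl(1-\omega\sin^2(\psi+\vartheta)\bigr)\cos\psi}{r_\ell}
+\mathsf M(m,\nu_*):\nabla m,
\end{equation}
where $\mathsf M_{ij}=\pt_{n_i}\pt_{p_j}\gamma$.

\end{document}
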